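\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Que}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\pair}[2]{\left\langle #1 , #2 \right\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{On the monodromy of linear sections of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taking linear sections of a hypersurface defines a rational map from a Grassmannian to a moduli space of hypersurfaces. For a general complex hypersurface of degree at least~$3$, we show that the monodromy group of this map is the full symmetric group whenever source and target have the same dimension. In particular, the group is $\Sy_{42120}$ for hyperplane sections of a cubic threefold. We also obtain the full symmetric group when the section is an arbitrary fixed smooth hypersurface and the ambient hypersurface varies.
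\end{abstract}

\bigskip
\noindent
{\small\textbf{Mathematics Subject Classification (2020)} 14N10, 14J70, 14D05.}

\medskip
\noindent
{\small\textbf{Keywords.} Linear sections, moduli of hypersurfaces, Galois groups of enumerative problems.}

\section*{Introduction}

This paper is about an enumerative problem, which we first describe for cubics. The hyperplane sections of a general complex cubic threefold form a four-dimensional family, and cubic surfaces have four moduli. A general cubic surface therefore ought to appear finitely many times in the family. Deopurkar, Patel and Tseng~\cite{DPT} showed that it appears $42120$ times.

More generally, fix integers $d \geq 3$ and $n > k \geq 2$, and set
\[
\delta = kn - \binom{k+d-1}{d}.
\]
Let $M$ be the moduli space of smooth hypersurfaces of degree $d$ in $\PP^{k-1}$. A smooth hypersurface $X \subset \PP^{n-1}$ of degree $d$ determines a rational map
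\[
\mu_X \colon \Gr(k,n) \dashrightarrow M, \qquad \Lambda \longmapsto X \cap \PP(\Lambda).
\]
The dimension of the source exceeds the dimension of the target by $\delta$.

\begin{Que}\label{q:main}
Suppose that $\delta = 0$ and that $X$ is general. What is the \emph{monodromy group} of $\mu_X$?
\end{Que}

Theorem~\ref{thm:moduli} gives the answer for all of the infinitely many triples $(d,k,n)$ with $\delta=0$: the map $\mu_X$ is generically finite and its monodromy group is the full symmetric group.

We deduce this from a statement in which the section is not required to be general. Let $Z \subset \PP^{k-1}$ be \emph{any} smooth hypersurface of degree $d$, and suppose that $\delta \geq 0$. Theorem~\ref{thm:main} shows that the linear sections of a general $X$ that are projectively equivalent to $Z$ form a non-empty smooth variety of dimension~$\delta$. If $\delta>0$, then this variety is irreducible. If $\delta = 0$, then moving $X$ induces every permutation of its points.

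The map $\mu_X$ has mostly been studied for its rank and its degree. Results on the rank can be found in~\cite{HMP} and~\cite{PRT}, and Beauville~\cite{Bea} proved that $\mu_X$ is dominant for hyperplane sections of every smooth cubic threefold. Besides the number above, the degrees that have been computed include $420$ for line sections of a plane quintic (Cadman and Laza~\cite{CL}) and $510720$ for plane sections of a quartic threefold (Lee, Patel and Tseng~\cite{LPT}). We know of no earlier determination of the monodromy group, even in these three cases.

Question~\ref{q:main} belongs to the study of Galois groups of enumerative problems, for which we refer to Harris~\cite{Har} and to the survey~\cite{SY}. The closest problem considered there is that of linear spaces \emph{contained} in a general complete intersection. Harris obtained the symmetric group for lines on hypersurfaces other than cubic surfaces. Hashimoto and Kadets~\cite{HK} proved that the group contains the alternating group, except for cubic surfaces and intersections of two quadrics. Yahl~\cite{Yah} obtained the symmetric group in several further cases by computer.

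Like Harris, we prove that the group is $2$-transitive and contains a transposition. Our problem has two additional features. Two copies of $Z$ in $X$ have to agree along the intersection of their spans, so that $2$-transitivity depends on the geometry of $Z$. Moreover, the family of copies of $Z$ is not compact, and solutions escaping to its boundary could contribute to the local monodromy.

The main tool is the space of tensors $\lambda$ satisfying
\[
\pair{\lambda}{\xi f} = 0 \qquad \textrm{for all } \xi \in \mathfrak{gl}_k,
\]
where $f$ is an equation of $Z$. Linear equations of this kind are used in~\cite{PT} to determine a fiber of a contravariant of plane quartics. Here, their solutions give the conormal directions to the branch locus. We show that along one branch divisor $\lambda$ involves all $k$ variables. It then determines the linear space at which the ramification occurs, and this excludes any further ramification, including at the boundary.

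Our argument does not compute the degree of $\mu_X$, and it does not apply to special hypersurfaces $X$.

\begin{Que}
Suppose that $\delta=0$. For which smooth $X$ does $\mu_X$ have full symmetric monodromy?
\end{Que}

In Section~\ref{sec:pre}, we prove two dimension estimates on the linear sections of $Z$. The convexity argument used there is modelled on the one of Debarre and Manivel~\cite{DM} for linear spaces on complete intersections. In Section~\ref{sec:mon}, we fix $Z$ and prove Theorem~\ref{thm:main}. In Section~\ref{sec:mod}, we fix $X$ and answer Question~\ref{q:main}. The Appendix contains two lemmas on low-dimensional sections, needed when $n<2k$.

\section{Preliminary estimates}
\label{sec:pre}

We work over $\C$. Throughout, $d \geq 3$ and $n>k\geq 2$ are integers, and we write
\[
D_r = \binom{r+d-1}{d}, \qquad m = n-k, \qquad \delta = kn - D_k, \qquad e = \max\{0, 2k-n\}.
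\]
We assume that $\delta \geq 0$. The integer $e$ is the dimension of the intersection of two general $k$-dimensional subspaces of $\C^n$; it satisfies $e<k$.

Let $E$ be a vector space of dimension $k$ and let $R = \Sym E^\vee$. Fix a form $f \in R_d$ defining a smooth hypersurface $Z \subset \PP(E)$, and let $J \subset R$ be the ideal generated by the partial derivatives of $f$. Thus $J_d = \mathfrak{gl}(E) f$. Set $Q = R_d/J_d$. Using the natural pairing between $\Sym^d E$ and $R_d$, we identify
\[
Q^\vee = \{ \lambda \in \Sym^d E \;:\; \pair{\lambda}{\xi f} = 0 \textrm{ for all } \xi \in \mathfrak{gl}(E) \}.
\]
The \emph{support} of a symmetric tensor $\lambda \in \Sym^d E$ is the smallest subspace $P$ such that $\lambda \in \Sym^d P$. Its dimension is the rank of the bilinear form
\begin{equation}\label{eq:cat}
R_1 \times R_{d-1} \longrightarrow \C, \qquad (b,g) \longmapsto \pair{\lambda}{bg}.
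\end{equation}

Let $P \subset E$ be a subspace of dimension $r$. Denote by $s(P)$ the dimension of the span of the restrictions to $P$ of the $k$ partial derivatives of $f$. Denote by $J_P$ the image of $J_d$ in $\Sym^d P^\vee$, and set
\[
c(P) = D_r - \dim J_P = \dim \left( Q^\vee \cap \Sym^d P \right).
\]
Let $Y_r$ be the variety of injective linear maps $a \colon \C^r \to E$, let $\Aff_r$ be the affine space of forms of degree $d$ on $\C^r$, and define
\[
\rho_r \colon Y_r \longrightarrow \Aff_r, \qquad a \longmapsto f \circ a.
\]
If $P$ is the image of $a$, then $a$ identifies the image of the differential of $\rho_r$ at $a$ with $J_P$.

\begin{Lem}\label{lem:rank}
Let $P \subset E$ have dimension $r \geq 1$. Then $s(P) \geq r$ and $\dim J_P \geq r^2$. If $r \geq 3$ and $s(P)>r$, then $\dim J_P > r^2$.
\end{Lem}

\begin{proof}
The partial derivatives of $f$ have no common zero on $\PP(P)$. Hence $r$ general linear combinations of them form a regular sequence in $\Sym P^\vee$. These forms have degree $d-1 \geq 2$, so they have no linear syzygies. This proves the first two inequalities. The quotient by the regular sequence has socle in degree $r(d-2)$, which is larger than $d-1$ if $r \geq 3$. If $s(P)>r$, then some partial derivative is non-zero in the quotient, and therefore so is its product with some linear form.
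\end{proof}

Taking $P=E$, we find that $\xi \mapsto \xi f$ is injective. Hence the stabilizer $\Gamma \subset GL(E)$ of $f$ is finite, and $\dim Q = km - \delta$. If $r=1$ or $(d,r) = (3,2)$, then $D_r = r^2$; in these cases $c(P)$ always vanishes and $\rho_r$ is smooth.

Both of our estimates involve the function
\[
h(r) = 2(k-r) + \frac{D_r}{r} = 2(k-r) + \frac{(r+1) \cdots (r+d-1)}{d!}.
\]

\begin{Lem}\label{lem:num}
One of the following holds:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $e \leq 1$;
\item $d=3$ and $e=2$;
\item $d=3$, $e=3$ and $(k,n)$ is $(4,5)$ or $(5,7)$.
\end{enumerate}
In cases \textup{(i)} and \textup{(ii)}, the inequality $h(r)<n$ holds for all integers $r$ with $e<r<k$.
\end{Lem}

\begin{proof}
We have $n \geq D_k/k$. If $d \geq 4$, then
\[
n \geq \frac{(k+1)(k+2)(k+3)}{24} > 2k-2,
\]
and we are in case~(i). If $d=3$, then
\[
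n \geq \frac{(k+1)(k+2)}{6} = 2k-3 + \frac{(k-4)(k-5)}{6},
\]
and the list follows.

The function $h$ is strictly convex for $r>0$ and satisfies $h(k) \leq n$. If $e=0$, then $h(1) = 2k-1<n$. If $e=1$, then $h(1)=n$. In case~(ii), we have $h(2) = 2k-2 = n$. Convexity gives the last assertion.
\end{proof}

The first estimate says that few elements of $Q^\vee$ have small support. Define
\[
N_r = \{ (P,\lambda) \;:\; P \in \Gr(r,E), \ \ 0 \neq \lambda \in Q^\vee \cap \Sym^d P \}.
\]

\begin{Prop}\label{prop:N}
For $1 \leq r<k$, the inequality $\dim N_r < mr$ holds.
\end{Prop}

\begin{proof}
The set $N_r$ is empty if $r=1$ or $(d,r) = (3,2)$. In general, Lemma~\ref{lem:rank} gives
\[
\dim N_r \leq r(k-r) + D_r - r^2 = r(h(r)-k),
\]
and this is smaller than $mr$ if $h(r)<n$. By Lemma~\ref{lem:num}, it remains to treat case~(iii) with $r \geq 3$. Here $m = k-3$.

Suppose that $r=3$. By Lemma~\ref{lem:rank} and Lemma~\ref{lem:polar}, we have $c(P) \leq 1$ for all $P$, and $c(P) = 0$ outside a subset of codimension at least~$2$. Hence $\dim N_3 \leq 3(k-3)-2+1 < 3m$.

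Suppose that $r=4$, so that $k=5$. The same lemmas give $c(P) \leq 4$ for all $P$, and $c(P) \leq 3$ for general $P$. Since $\Gr(4,E)$ has dimension~$4$, we find $\dim N_4 \leq 7 < 4m$.
\end{proof}

The second estimate concerns pairs of equivalent sections of $Z$. Define
\[
W_r = \{ (a,a') \in Y_r \times Y_r \;:\; f \circ a = f \circ a' \}, \qquad w_r = r^2 + nr - D_r.
\]
In particular, $W_0$ is a point and $w_0 = 0$.

\begin{Prop}\label{prop:W}
For $e<r<k$, the inequality $\dim W_r < w_r$ holds. The variety $W_e$ has at most one irreducible component of dimension at least $w_e$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:rank}, the fibers of $\rho_r$ have dimension at most $kr-r^2$. Hence
\[
\dim W_r \leq 2kr - r^2 = w_r + r(h(r)-n).
\]
By Lemma~\ref{lem:num}, this proves the first assertion, except if $d=3$ and $(k,n,r) = (5,7,4)$. In that case, $\dim Y_4 = 20$ and $w_4 = 24$. Let $(a,a')$ be a general point of a component $T$ of $W_4$. If the image $P$ of one of $a,a'$ satisfies $s(P) = 5$, then the fiber of $\rho_4$ has dimension at most~$3$ at that point, and $\dim T \leq 20+3$. Otherwise, Lemma~\ref{lem:polar} shows that $T$ does not dominate $Y_4$, and $\dim T \leq 19+4$.

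For the second assertion, we may assume that $e \geq 1$, so that $w_e = 2ke - D_e$. Let $(a,a')$ be a general point of a component $T$ of $W_e$ of dimension at least $w_e$. We claim that $\rho_e$ is smooth at one of $a,a'$. If $e \leq 2$, then $\rho_e$ is smooth everywhere. If $e=3$, then it is smooth outside codimension~$2$, by Lemmas~\ref{lem:rank} and~\ref{lem:polar}. Failure of the claim would then give
\[
\dim T \leq (3k-2) + (3k-9) < 6k-10 = w_3.
\]
Thus one of the projections $W_e \to Y_e$ is smooth at $(a,a')$, and $T$ dominates $Y_e$. By Lemma~\ref{lem:irr}, the map $\rho_e$ is dominant with irreducible general fiber. Hence $T$ dominates $\Aff_e$, and it is the only component of $W_e$ that does so.
\end{proof}

\section{The computation of the monodromy group}
\label{sec:mon}

Let $V$ be a vector space of dimension $n$ and set $S = \Sym^d V^\vee$. Let $Y$ be the variety of injective linear maps $A \colon E \to V$, and define
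\[
I = \{ (A,F) \in Y \times S \;:\; F \circ A = f \}.
\]
This is an affine bundle over $Y$, so it is smooth and irreducible of dimension $\dim S + \delta$. The finite group $\Gamma$ acts freely on $I$, with quotient
\[
\Sigma = \{ (\Lambda,F) \in \Gr(k,V) \times S \;:\; F|_\Lambda \textrm{ is linearly equivalent to } f \}.
\]
Let $\pi \colon \Sigma \to S$ be the projection. Every non-zero multiple of $f$ is linearly equivalent to $f$. Hence the fiber of $\pi$ over $F$ parametrizes the linear sections of the hypersurface $F=0$ that are projectively equivalent to $Z$.

To describe the differential of $\pi$, let $(A,F)$ be a point of $I$. Write $V = E \oplus \C^m$ in such a way that $A$ is the inclusion, let $y_1,\ldots,y_m$ be the coordinates on $\C^m$, and expand
\[
F = f + \sum y_i g_i + (\textrm{terms of degree at least $2$ in } y).
\]
Here $g = (g_1,\ldots,g_m)$ is an element of $G = (R_{d-1})^m$. The tangent space to $I$ consists of the triples $(\xi,b,F') \in \mathfrak{gl}(E) \times (R_1)^m \times S$ satisfying
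\[
\xi f + \sum b_i g_i + F'|_E = 0.
\]
Therefore, the kernel and the cokernel of $\mathrm{d}\pi$ are those of the linear map
\[
\beta_g \colon (R_1)^m \longrightarrow Q, \qquad b \longmapsto \sum b_i g_i .
\]
More precisely, the annihilator in $S^\vee = \Sym^d V$ of the image of $\mathrm{d}\pi$ is
\begin{equation}\label{eq:ann}
\{ \lambda \in Q^\vee \;:\; \lambda \circ \beta_g = 0 \} \subset \Sym^d E \subset \Sym^d V.
\end{equation}

\begin{Prop}\label{prop:beta}
The map $\beta_g$ is surjective for general $g \in G$. If $\delta = 0$, then there exists $g \in G$ with the following properties:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item the kernel of $\beta_g$ is spanned by one non-zero vector $b$, and the space~\eqref{eq:ann} is spanned by one non-zero tensor $\lambda$;
\item the support of $\lambda$ is $E$;
\item there is a form $u \in R_{d-2}$ with $\pair{\lambda}{b_1^2 u} \neq 0$.
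\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mathcal{L}_r \subset \PP(Q^\vee) \times G$ be the set of pairs $([\lambda],g)$ such that $\lambda \circ \beta_g = 0$ and the support of $\lambda$ has dimension $r$. By~\eqref{eq:cat}, each such $\lambda$ imposes $mr$ independent linear conditions on $g$. For $r<k$, Proposition~\ref{prop:N} gives
\[
\dim \mathcal{L}_r \leq (\dim N_r - 1) + \dim G - mr \leq \dim G - 2.
\]
The set $\mathcal{L}_k$ is a vector bundle over an open subset of $\PP(Q^\vee)$; if it is not empty, then it has dimension $\dim G - \delta - 1$. None of these sets dominates $G$, and the first assertion follows.

Suppose that $\delta=0$. The determinant of $\beta_g$ is a non-zero homogeneous polynomial of positive degree, and defines a hypersurface $H \subset G$. The estimates above show that $H$ is irreducible, that $\mathcal{L}_k \to H$ is dominant and generically finite, and that no other $\mathcal{L}_r$ dominates $H$. Hence a general $g \in H$ satisfies (i) and~(ii), and the rational map $g \mapsto [\lambda]$ from $H$ to $\PP(Q^\vee)$ is dominant.

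We claim that the rational map $g \mapsto [b]$ from $H$ to $\PP((R_1)^m)$ is also dominant. Let $\mathcal{K}$ be the set of pairs $([b],g)$ with $\beta_g(b) = 0$. Given $b \neq 0$, let $P \subset E$ be the common kernel of $b_1,\ldots,b_m$, and let $r<k$ be its dimension. The linear map $g \mapsto \beta_g(b)$ from $G$ to $Q$ has cokernel $\Sym^d P^\vee / J_P$, so its kernel has dimension $\dim G - km + c(P)$. For fixed $P$, the point $[b]$ depends on at most $m(k-r)-1$ parameters. Thus, the part of $\mathcal{K}$ where $\dim P = r$ and $c(P)>0$ has dimension at most
\[
\dim N_r + m(k-r) - 1 + \dim G - km \leq \dim G - 2.
\]
Therefore, the part of $\mathcal{K}$ where $c(P)=0$ dominates $H$. This part is a vector bundle over an open subset of $\PP((R_1)^m)$, and the claim follows.

Finally, view $Q^\vee$ as a linear system on $\PP(R_1)$, by assigning to $\lambda$ the form $\ell \mapsto \pair{\lambda}{\ell^d}$. By Bertini's Theorem, a general member is smooth away from the base locus. Let $g \in H$ be general. Since the two rational maps above are dominant, $\lambda$ is such a member, and $b_1$ is non-zero and lies outside the base locus. Hence the differential of the form $\lambda$ does not vanish at $b_1$: there is $\ell \in R_1$ with $\pair{\lambda}{b_1^{d-1} \ell} \neq 0$. Property~(iii) holds with $u = b_1^{d-3} \ell$.
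\end{proof}

\begin{Prop}\label{prop:two}
The complement of the diagonal in $\Sigma \times_S \Sigma$ has at most one irreducible component.
\end{Prop}

\begin{proof}
It is enough to prove the same statement for the open subset $I^{(2)}$ of $I \times_S I$ consisting of the triples $(A,A',F)$ with $A(E) \neq A'(E)$. Since $S$ is smooth, every component of $I^{(2)}$ has dimension at least $\dim S + 2\delta$.

For $e \leq r<k$, let $I_r \subset I^{(2)}$ be the locus where $A(E) \cap A'(E)$ has dimension~$r$. Let $\widetilde{I}_r \to I_r$ be the $GL_r$-bundle of bases of this intersection. A basis determines $a,a' \in Y_r$ with $A \circ a = A' \circ a'$, and we obtain a morphism $\widetilde{I}_r \to W_r$.

Given $(a,a') \in W_r$, the choice of $(A,A')$ is the choice of an injective map
\[
(E \oplus E)/(a,-a')(\C^r) \longrightarrow V.
\]
The two forms prescribed on $A(E)$ and $A'(E)$ then agree on the intersection. Their common extensions $F$ form an affine subspace of $S$ of codimension $2D_k - D_r$. Hence $\widetilde{I}_r$ is an affine bundle over an open subset of a vector bundle of rank $n(2k-r)$ on $W_r$. It follows that each component $T$ of $W_r$ gives an irreducible subset of $I_r$ of dimension
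\[
\dim T + n(2k-r) + \dim S - 2D_k + D_r - r^2 = \dim S + 2\delta + (\dim T - w_r),
\]
and these subsets cover $I^{(2)}$. By Proposition~\ref{prop:W}, at most one of them has dimension at least $\dim S + 2\delta$.
\end{proof}

By Proposition~\ref{prop:beta}, the morphism $\pi$ is dominant. If $\delta=0$, then it is generically finite, and we now construct a transposition in its monodromy group. As in the proof of the biduality theorem, we recover a ramification point from the tangent hyperplane to the branch divisor.

\begin{Prop}\label{prop:transp}
Suppose that $\delta=0$. There is an irreducible hypersurface $B \subset S$ such that, for general $F \in B$:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item the conormal line to $B$ at $F$ is spanned by a tensor whose support $\Lambda \subset V$ has dimension $k$, and $F|_\Lambda$ is linearly equivalent to $f$;
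\item the monodromy of $\pi$ along a small loop around $B$ at $F$ is a transposition.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $g,b,\lambda,u$ be as in Proposition~\ref{prop:beta} and let $A$ be the inclusion of $E$ in $V = E \oplus \C^m$. For $t \in \C$, set
\[
F_t = f + \sum y_i g_i + t\, y_1^2 u.
\]
The fiber of $I$ over $F_t$ is the zero scheme of the map $\Phi_t \colon Y \to R_d$ given by $\Phi_t(A') = F_t \circ A' - f$. The differential of $\Phi_t$ at $A$ does not depend on $t$. Its image is the kernel of $\lambda$, and its kernel is spanned by a vector $v = (\xi,b)$. The coefficient of $\varepsilon^2$ in $\pair{\lambda}{\Phi_t(A+\varepsilon v)}$ is
\[
c_0 + t \pair{\lambda}{b_1^2 u},
\]
with $c_0$ independent of $t$. Choose $t$ so that this number is not zero. The local ring of the fiber at $A$ is then $\C[\varepsilon]/(\varepsilon^2)$, and $\pi$ is a ramified double cover in an analytic neighbourhood of $(E,F_t)$.

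Let $\mathcal{R} \subset \Sigma$ be the component of the ramification divisor through this point, and let $B$ be the closure of $\pi(\mathcal{R})$. Then $B$ is an irreducible hypersurface, and the ramification index along $\mathcal{R}$ is~$2$. At a general point $(\Lambda,F)$ of $\mathcal{R}$, the image of $\mathrm{d}\pi$ is the tangent space $T_F B$. By~\eqref{eq:ann}, its annihilator is spanned by a tensor in $\Sym^d \Lambda$. The support of this tensor is all of $\Lambda$, since this is an open condition that holds at $(E,F_t)$. This proves~(i).

To prove~(ii), we make $\pi$ proper. Consider the projective bundle over $\Gr(k,V)$ of pairs $(\Lambda,[f'])$ with $0 \neq f' \in \Sym^d \Lambda^\vee$. Let $O$ be the $GL(V)$-orbit on which $f'$ is equivalent to $f$, and let $\overline{O}$ be a projective resolution of the closure of $O$ that is an isomorphism over $O$. A point $z \in \overline{O}$ determines a pair $(\Lambda_z,[f_z])$. Define
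\[
\overline{\Sigma} = \{ (z,F) \in \overline{O} \times S \;:\; F|_{\Lambda_z} \in \C f_z \}.
\]
This is a vector bundle over $\overline{O}$, it contains $\Sigma$ as a dense open subset, and the projection $\overline{\pi} \colon \overline{\Sigma} \to S$ is proper. In particular, $\overline{\pi}$ is finite over a neighbourhood of a general point of $B$.

Let $F \in B$ be general, let $(\Lambda,F)$ be the point of $\mathcal{R}$ given by~(i), and let $(z,F)$ be any ramification point of $\overline{\pi}$ over $F$. Then $(z,F)$ is a general point of a divisor dominating $B$. The image of $\mathrm{d}\overline{\pi}$ at $(z,F)$ is thus a proper subspace of $S$ containing $T_F B$, and so it equals $T_F B$. On the other hand, this image contains the fiber of $\overline{\Sigma}$ over $z$, and hence all forms vanishing on $\Lambda_z$. We deduce that the conormal line to $B$ lies in $\Sym^d \Lambda_z$, and (i) forces $\Lambda_z = \Lambda$. It follows that $[f_z] = [F|_\Lambda]$, so that $z$ lies in $O$ and $(z,F)$ is the point $(\Lambda,F)$.

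Thus $\overline{\pi}$ has exactly one ramification point over $F$, of index~$2$. This proves~(ii).
\end{proof}

\begin{Thm}\label{thm:main}
Let $d \geq 3$ and $n>k\geq 2$ satisfy $\delta \geq 0$, and let $Z \subset \PP^{k-1}$ be a smooth hypersurface of degree $d$. For a general hypersurface $X \subset \PP^{n-1}$ of degree $d$, the linear sections of $X$ projectively equivalent to $Z$ form a non-empty smooth locally closed subvariety of $\Gr(k,n)$ of dimension $\delta$. If $\delta>0$, then it is irreducible. If $\delta = 0$, then its monodromy group, as $X$ varies, is the full symmetric group.
\end{Thm}

\begin{proof}
The variety $\Sigma$ is smooth and irreducible of dimension $\dim S + \delta$, and $\pi$ is dominant. The first assertion follows by generic smoothness.

Suppose that $\delta>0$. The diagonal has dimension less than $\dim S + 2\delta$, so it is not a component of $\Sigma \times_S \Sigma$. By Proposition~\ref{prop:two}, this fiber product is irreducible. If the general fiber of $\pi$ were disconnected, then pairs of points in the same component of a fiber and pairs of points in different components would give distinct components of the fiber product. Hence the general fiber is connected, and therefore irreducible.

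Suppose that $\delta=0$. The monodromy group contains a transposition by Proposition~\ref{prop:transp}, and it is $2$-transitive by Proposition~\ref{prop:two}. Hence it contains all transpositions.
\end{proof}

\section{The moduli map of a general hypersurface}
\label{sec:mod}

We now keep $X$ fixed and let $Z$ vary. The passage from one monodromy group to the other rests on the fact that the divisor $B$ of Proposition~\ref{prop:transp} determines~$Z$.

\begin{Thm}\label{thm:moduli}
Let $d \geq 3$ and $n>k\geq 2$ satisfy $kn = \binom{k+d-1}{d}$. For a general hypersurface $X \subset \PP^{n-1}$ of degree $d$, the map $\mu_X$ is dominant and generically finite, and its monodromy group is the full symmetric group.
\end{Thm}

\begin{proof}
Choose bases of $E$ and $V$, and let $U \subset R_d$ be the open set of smooth forms. Let $\mathcal{T}$ be the variety of triples $(\Lambda,F,f) \in \Gr(k,V) \times S \times U$ such that $F|_\Lambda$ is linearly equivalent to $f$. It is irreducible, being the image of an open subset of $Y \times S$, and it is defined over $\Qb$. By Theorem~\ref{thm:main}, the projection $\mathcal{T} \to S \times U$ is dominant and generically finite; let $N$ be its degree. For general $F$, defining a hypersurface $X$, the restriction of this projection over $\{F\} \times U$ is the pull-back of $\mu_X$ along $U \to M$. Hence $\mu_X$ has degree $N$, and it suffices to show that this restriction has monodromy group $\Sy_N$.

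Set $K = \Qb(S \times U)$, and let $L/K$ be the Galois closure of $\Qb(\mathcal{T})/K$. Let $L_0$ be the algebraic closure of $\Qb(S)$ in $L$. It is a finite Galois extension of $\Qb(S)$. The monodromy group over $\{F\} \times U$, for general $F$, is the normal subgroup
\[
\Pi = \Gal(L/L_0K) \subset \Gal(L/K) \subset \Sy_N.
\]

Choose a form $f$ whose coefficients are algebraically independent over $\Qb$. This embeds $K$ in $\C(S)$, and Theorem~\ref{thm:main} says that $L \cdot \C(S)/\C(S)$ has Galois group $\Sy_N$. In particular, $\Gal(L/K) = \Sy_N$.

Let $B$ be the hypersurface attached to $f$ by Proposition~\ref{prop:transp}. We claim that $B$ is not defined over $\Qb$. Otherwise, its $\Qb$-points are Zariski dense, and Proposition~\ref{prop:transp}~(i) applies to one of them, say $F$. The conormal line at $F$, its support $\Lambda$ and the form $F|_\Lambda$ are then defined over $\Qb$. So is the closure of the $GL(E)$-orbit of $f$. This contradicts the choice of $f$, because the orbit has dimension $k^2 < D_k$.

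The extension $L_0/\Qb(S)$ ramifies only along divisors defined over $\Qb$. Therefore, the inertia group at $B$ acts trivially on $L_0$, and is contained in $\Pi$. By Proposition~\ref{prop:transp}~(ii), the normal subgroup $\Pi$ of $\Sy_N$ contains a transposition. We conclude that $\Pi = \Sy_N$.
\end{proof}

Combining the theorem with the degrees computed in~\cite{CL}, \cite{LPT} and~\cite{DPT}, we obtain the following groups.

\begin{Cor}
The monodromy group of $\mu_X$ is
\begin{itemize}
\item $\Sy_{420}$ for line sections of a general plane quintic;
\item $\Sy_{510720}$ for plane sections of a general quartic threefold;
\item $\Sy_{42120}$ for hyperplane sections of a general cubic threefold.
\end{itemize}
\end{Cor}

\begin{Rem}
Theorem~\ref{thm:main} holds for every smooth $Z$, but Theorem~\ref{thm:moduli} does not hold for every smooth $X$. The projective automorphisms of $X$ act freely on the general fiber of $\mu_X$ and commute with the monodromy. If there are more than two of them, as for a Fermat hypersurface, then the monodromy group is not the full symmetric group.
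\end{Rem}

\appendix

\section{Low-dimensional sections of $Z$}

We keep the notation of Section~\ref{sec:pre}. Of the preceding results, we use only Lemma~\ref{lem:rank}. When $d=3$, the quadrics $\partial_v f = 0$, for $0 \neq v \in E$, are the \emph{polar quadrics} of $Z$. They form a base point free linear system of dimension $k-1$, whose general member is smooth by Bertini's Theorem. The vectors $v$ such that $\partial_v f$ vanishes on $P$ form a space of dimension $k - s(P)$.

\begin{Lem}\label{lem:polar}
Suppose that $d=3$ and $k \geq 4$. A general hyperplane $P \subset E$ satisfies $s(P) = k$. The closed subset of $\Gr(3,E)$ where $s(P) = 3$ has codimension at least~$2$.
\end{Lem}

\begin{proof}
The singular polar quadrics form a family of dimension at most $k-2$, and each contains at most two hyperplanes. This proves the first assertion.

Every non-zero effective divisor on $\Gr(3,E)$ is ample. For the second assertion, it thus suffices to find a complete curve in $\Gr(3,E)$ along which $s(P) \geq 4$. Restricting $f$ to a subspace containing $P$ does not increase $s(P)$. We may therefore replace $Z$ by a smooth linear section and assume that $k=4$.

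Let $P'$ be a two-dimensional subspace with $s(P') = 2$. The polar quadrics cut a base point free pencil on $\PP(P')$, and such a pencil is spanned by two squares. Hence $P'$ has a basis $p,q$ with $\partial_p \partial_q f = 0$. This equation defines a closed subset of $\PP^3 \times \PP^3$ that misses the diagonal, because $Z$ is smooth. It therefore has dimension at most~$2$. So the lines $\PP(P')$ with $s(P')=2$ form a family of dimension at most~$2$, and each of them lies on a pencil of polar quadrics.

On the other hand, the pairs consisting of a smooth polar quadric and a line on it form a family of dimension~$4$. Hence some line lies on a smooth polar quadric and on no other polar quadric. The planes through this line lie on no polar quadric, and they form the required curve.
\end{proof}

\begin{Lem}\label{lem:irr}
Suppose that $r=1$, or that $d=3$ and $r \in \{2,3\}$. If $k>r$, then $\rho_r$ is dominant and its general fiber is irreducible.
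\end{Lem}

\begin{proof}
Dominance follows from Lemmas~\ref{lem:rank} and~\ref{lem:polar}. The general fiber is irreducible if and only if $\C[\Aff_r]$ is integrally closed in the polynomial ring $\C[\Hom(\C^r,E)]$. Suppose that the lemma holds for a smooth linear section of $Z$, given by a subspace $E' \subset E$ of dimension larger than $r$. An element of $\C[\Hom(\C^r,E)]$ that is integral over $\C[\Aff_r]$ then restricts on $\Hom(\C^r,E')$ to an element of $\C[\Aff_r]$. Its minimal polynomial has a root in $\C[\Aff_r]$ and is therefore linear. Thus we may assume that $k = r+1$.

\smallskip
\emph{The case $r=1$.} For $c \neq 0$, the fiber $f(x,y) = c$ is an open subset of the smooth projective plane curve $f(x,y) = cz^d$.

\smallskip
\emph{The case $r=2$.} Here $Z$ is a plane cubic. Write $f(-,-,-)$ for the associated symmetric trilinear form. The orbit of $3xy(x+y)$ is dense in $\Aff_2$, and the fiber over this form consists of the pairs $(p,q)$ satisfying
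\[
f(p) = f(q) = 0, \qquad f(p,p,q) = f(p,q,q) = 1.
\]
This fiber is the \'etale triple cover of an open subset of $Z \times Z$ obtained, in terms of local lifts of the two points to $E$, by extracting a cube root of $f(p,q,q)/f(p,p,q)^2$. Consider the curve in $Z \times Z$ on which $[p]$ is the residual intersection of $Z$ with its tangent line at $[q]$. Along this curve, $f(p,q,q)$ has a simple zero. The function $f(p,p,q)$ does not vanish identically there, since $Z$ has no bitangents. Hence the cover is irreducible.

\smallskip
\emph{The case $r=3$.} Here $Z$ is a cubic surface. Let $W$ be the spectrum of the integral closure of $\C[\Aff_3]$ in $\C[\Hom(\C^3,E)]$. It is an irreducible normal variety, and $\rho_3$ factors through a finite $GL_3$-equivariant morphism $\nu \colon W \to \Aff_3$. We have to show that $\nu$ has degree one.

Let $\Aff^{ss} \subset \Aff_3$ be the open set of ternary cubics with at most nodes. Its complement has codimension~$2$, so that $\Aff^{ss}$ is simply connected. The $j$-invariant $j \colon \Aff^{ss} \to \PP^1$ is a good quotient by $GL_3$, with a simple pole along the discriminant. The closed orbits in $\Aff^{ss}$ are those of the smooth cubics and that of the triangle $xyz$.

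We first show that each closed orbit contains the image of a point at which $\rho_3$ is smooth. A line of $Z$ lies on five tritangent planes. The residual conics cut a base point free pencil of degree two on the line, which has two ramification points. Hence at most two of the five planes contain three concurrent lines, and some plane $\PP(P)$ meets $Z$ in a triangle. Suppose that $\partial_v f$ vanishes on $P$ for some $v \neq 0$. If $v \in P$, then the section is a cone. If $v \notin P$, then $Z$ is singular at the vertices of the triangle. Both are impossible, so $s(P) = 4$, and $\rho_3$ is smooth at the maps with image $P$.

It follows that the $j$-invariant of a plane section, as a rational function on $\Gr(3,E) \cong \PP^3$, has as polar divisor the irreducible dual surface of $Z$, with multiplicity one. For $j_0 \in \C$, a general point of a component of the zero divisor of $j-j_0$ therefore gives a smooth section with invariant $j_0$. By Lemmas~\ref{lem:rank} and~\ref{lem:polar}, the map $\rho_3$ is smooth there.

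The variety $W^{ss} = \nu^{-1}(\Aff^{ss})$ has a good quotient $C$, which is a normal curve finite over $\PP^1$. The $j$-invariant of a plane section factors as $\PP^3 \dashrightarrow C \to \PP^1$. The curve $C$ is rational, and its points pull back to non-zero divisors on $\PP^3$ without common components. Hence $C \to \PP^1$ has a single simple pole, and is an isomorphism. The preimage under $\nu$ of a closed orbit of $\Aff^{ss}$ is a union of closed orbits in one fiber of $W^{ss} \to C$. It is therefore a single orbit.

If $\rho_3$ is smooth at $a$, then $\nu$ has a local analytic section through the image of $a$ in $W$. As $W$ is normal, $\nu$ is \'etale at that point. We deduce that $\nu$ is \'etale along every closed orbit of $W^{ss}$. The locus in $W^{ss}$ where $\nu$ is not \'etale is closed and invariant, and it contains no closed orbit, so it is empty. Since $\Aff^{ss}$ is simply connected, $\nu$ has degree one.
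\end{proof}

\end{document}
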